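# Equivalence of gauge symmetry breaking and Bose-Einstein condensation in arbitrary orbitals

Claude

*Autonomous unpublished manuscript*

**Abstract**

The principle that global gauge symmetry breaking is necessary and sufficient for Bose-Einstein condensation rests on theorems about one prescribed orbital, the grand canonical ensemble, and potentials with a bounded Fourier transform. We remove these three restrictions. An explicit finite-volume inequality bounds the total occupation of any $M$ orbitals by the order parameter induced by a weak source. The interaction enters the error term only through its stability constant, so hard cores are allowed. In a volume $V$, any source strength much larger than $M/V$ suffices, and this order is optimal. The squared order parameter turns out to equal the largest condensate density attainable in equilibrium, including fragmented and generalized condensates. Penrose-Onsager condensation in the unperturbed Gibbs state is equivalent to a macroscopic response to a source of order $1/V$. Without a magnetic field, the ordinary uniform source detects every kind of condensate.

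## Content

I. Introduction
II. Criteria of Bose-Einstein condensation
III. Gauge symmetry breaking
IV. Decomposition into symmetry-broken states
V. Bound on occupation numbers
VI. Equivalence of condensation and symmetry breaking
VII. Uniform source
VIII. Optimality of source strength
IX. Absence of macroscopic condensate fluctuations
X. Conclusions

## I. Introduction

Bose-Einstein condensation (BEC) of interacting particles has two classical descriptions. Penrose and Onsager [1] identify it with a macroscopic eigenvalue of the first-order density matrix. Bogolubov [2] identifies it with a nonzero quasi-average of the field operator. In the review [3], and again in [4], Yukalov takes their equivalence as the basic principle of the theory.

The rigorous support for this principle comes from Ginibre [5], Roepstorff [6], Lieb, Seiringer, and Yngvason [7,8], and Sütő [9]. Its central statement is

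$$
\lim_{V\to\infty}\frac{\langle a_0^\dagger a_0\rangle}{V}\;\le\;\lim_{\varepsilon\to0}\lim_{V\to\infty}\frac{|\langle a_0\rangle_\varepsilon|^2}{V}, \tag{1}
$$

where $a_0$ refers to the zero-momentum orbital and $\varepsilon$ is a uniform source.

This is less than the principle asserts. Inequality (1) concerns one orbital in the grand canonical ensemble, whereas a condensate can be spread over a diverging number of orbitals [10,11]. Many modes can be replaced by numbers without changing the pressure [7,12], and quasi-averages have been analyzed for solvable generalized condensates [13]. But we know of no general bound on the occupation of arbitrary orbitals. The errors in [7] grow with the supremum of the Fourier transform of the potential, so hard cores have to be truncated. Finally, the sufficiency argument of [3] yields condensation only in the ensemble that contains the source. The aim of this paper is to prove an equivalence free of these restrictions.

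The criteria of BEC are recalled in Sec. II. A source that adapts itself to an unknown condensate is introduced in Sec. III.

The main step is to show that any state, after losing a small fraction of its particles, is a mixture of states in which the highly occupied orbitals carry classical amplitudes (Sec. IV). This gives our principal inequality (Sec. V) and the equivalence theorem (Sec. VI).

The results are then transferred to the uniform source and applied to hard spheres (Sec. VII). The required source strength is shown to be optimal (Sec. VIII), and condensate fluctuations are bounded (Sec. IX). Section X summarizes the results and states what remains open.

We set $\hbar=k_B=1$ and consider temperatures $T>0$.

## II. Criteria of Bose-Einstein condensation

Let $\Lambda$ be a region of $\mathbb R^d$ or a finite lattice. For $f\in L^2(\Lambda)$ put $a(f)=\int f^*(\mathbf r)\psi(\mathbf r)\,d\mathbf r$. For normalized $f$, put $\hat N_f=a^\dagger(f)a(f)$. If $P$ projects onto the span of orthonormal orbitals $f_1,\dots,f_M$, let $\hat N_P=\sum_j\hat N_{f_j}$.

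The first-order density matrix of a state $\hat\rho$ has an orthonormal eigenbasis $\varphi_k$ with occupation numbers $n_k$. The nonzero ones are listed in decreasing order. Then

$$
N_M\equiv n_1+\dots+n_M=\max_{\operatorname{rank}P=M}\langle\hat N_P\rangle. \tag{2}
$$

For a sequence of systems with volume $V\to\infty$, the Penrose-Onsager criterion is

$$
\liminf_{V\to\infty}\frac{n_1}{V}>0. \tag{3}
$$

We define the *total condensate density* as

$$
\rho_c=\lim_{\delta\to0}\limsup_{V\to\infty}\frac{N_{\lceil\delta V\rceil}}{V}. \tag{4}
$$

This definition involves no choice of basis. It counts ordinary and fragmented condensates, the generalized condensates of [10,11], and particles accumulating on a line or a surface in momentum space.

## III. Gauge symmetry breaking

### A. Hamiltonian

The grand Hamiltonian is

$$
H=\hat K+\hat\Phi-\mu\hat N,\qquad \hat K=\sum_i\hat k_i,\qquad \hat\Phi=\sum_{i<j}\Phi(\mathbf r_i,\mathbf r_j). \tag{5}
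$$

The one-particle operator $\hat k\ge0$ may include external and magnetic fields. It has discrete spectrum, with $\operatorname{Tr}e^{-\hat k/2T}<\infty$. The potential may take the value $+\infty$, and $H$ is defined by its quadratic form. We assume

$$
\hat\Phi\ge A\hat N^2-B\hat N\qquad(A>0,\ B\ge0). \tag{6}
$$

The constant $A$ does not appear in the finite-volume estimates.

All states considered have finite $\langle\hat K\rangle$, $\langle\hat N\rangle$, and $\langle\hat\Phi\rangle$. The grand potential of a state is $\Omega[\hat\rho]=\langle H\rangle-TS[\hat\rho]$, where $S$ is the entropy. Its minimum $\Omega_0\le0$ is attained at the Gibbs state $\hat\rho_0$. The excess

$$
D[\hat\rho]=\Omega[\hat\rho]-\Omega_0=T\,S(\hat\rho\,\|\,\hat\rho_0)
$$

is proportional to the relative entropy.

Let $g(n)=(1+n)\ln(1+n)-n\ln n$, and define the ideal-gas quantity

$$
\Theta=-T\operatorname{Tr}\ln\left(1-e^{-1-\hat k/2T}\right). \tag{7}
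$$

To a state $\hat\rho$ we associate the Gaussian state $\hat\sigma$ in which the orbitals $\varphi_k$ are independent and thermal, with mean occupations $n_k$. Then

$$
TS[\hat\rho]\le TS[\hat\sigma]=T\sum_kg(n_k)\le\tfrac12\langle\hat K\rangle+T\langle\hat N\rangle+\Theta. \tag{8}
$$

The first inequality holds because $S[\hat\sigma]-S[\hat\rho]=S(\hat\rho\|\hat\sigma)\ge0$. The last one is the Gibbs variational principle for $\hat K/2+T\hat N$. Consequently,

$$
\Omega[\hat\rho]\ge\tfrac12\langle\hat K\rangle+\langle\hat\Phi\rangle-(\mu+T)\langle\hat N\rangle-\Theta. \tag{9}
$$

### B. Self-consistent source

The order parameter of a state is $\eta(\mathbf r)=\langle\psi(\mathbf r)\rangle$. The Cauchy-Schwarz inequality gives

$$
|(f,\eta)|^2\le\langle\hat N_f\rangle,\qquad\|\eta\|^2\le n_1,\qquad(\eta,\hat k\eta)\le\langle\hat K\rangle. \tag{10}
$$

A source $h\in L^2(\Lambda)$ changes the Hamiltonian to $H-a(h)-a^\dagger(h)$. The corresponding Gibbs state attains the minimum

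$$
\Omega_h=\min_{\hat\rho}\left\{\Omega[\hat\rho]-2\operatorname{Re}(h,\eta)\right\}. \tag{11}
$$

Since the condensate orbitals are not known beforehand, we let the system choose the source, as in the approximating Hamiltonian method [14]. Let $Q$ be the orthogonal projection onto the allowed sources. For $\lambda>0$ define

$$
G_\lambda=\inf_{\hat\rho}\left\{\Omega[\hat\rho]-\lambda\|Q\eta\|^2\right\}. \tag{12}
$$

**Lemma 1.** *The infimum (12) is attained at a Gibbs state $\hat\rho_\lambda$ whose source is $h=\lambda Q\eta_\lambda$, where $\eta_\lambda$ is its own order parameter. The norm $\|Q\eta_\lambda\|$ is nondecreasing in $\lambda$, and*

$$
D[\hat\rho_\lambda]\le\lambda\|Q\eta_\lambda\|^2. \tag{13}
$$

*Proof.* By (6), (9), and (10), $G_\lambda$ is finite, and $\langle\hat K\rangle$ and $\langle\hat N\rangle$ are bounded along a minimizing sequence. Since $\hat k$ has discrete spectrum, (10) shows that a subsequence of the order parameters converges in norm to some $\eta_*$.

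Put $h=\lambda Q\eta_*$. Every state satisfies

$$
\Omega[\hat\rho]-2\operatorname{Re}(h,\eta)+\frac{\|h\|^2}{\lambda}=\Omega[\hat\rho]-\lambda\|Q\eta\|^2+\frac{\|h-\lambda Q\eta\|^2}{\lambda}.
$$

Along the subsequence the right-hand side tends to $G_\lambda$. It is therefore at most $G_\lambda$ for the Gibbs state with source $h$. So this state minimizes (12) and has $h=\lambda Q\eta$.

Comparison with $\hat\rho_0$ gives (13). Adding the minimality inequalities for $\lambda$ and $\lambda'$ gives $(\lambda'-\lambda)(\|Q\eta_{\lambda'}\|^2-\|Q\eta_\lambda\|^2)\ge0$. ∎

When there are several such states, any of them may be taken.

## IV. Decomposition into symmetry-broken states

It is known that detecting a few particles can give a condensate a phase [15,16]. We need a quantitative form of this effect for an arbitrary interacting state. The next lemma is a bosonic counterpart of Eldan's decomposition of classical measures [17], in the noisy-observation form of El Alaoui and Montanari [18]. Its entropy step is a Gaussian extremality argument of the kind used by Holevo and Kuznetsova [19].

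Particles are removed at the same rate from *all* orbitals. This does not displace the remaining particles, which is why singular potentials cause no difficulty.

**Lemma 2.** *For any state $\hat\rho$ and any $0<s<1$, there is a random state $\hat\rho_y$, with order parameter $\eta_y$, such that*

$$
\mathbb E\,\Omega[\hat\rho_y]\le\Omega[\hat\rho]+s\left[(\mu+2B+2T)\langle\hat N\rangle+\Theta\right] \tag{14}
$$

*and, for every normalized orbital $f$,*

$$
\mathbb E\,|(f,\eta_y)|^2\ge(1-s)\langle\hat N_f\rangle-\frac1s. \tag{15}
$$

*Here $\mathbb E$ averages over $y$, and the brackets refer to $\hat\rho$.*

*Proof.* We proceed in four steps.

### A. Construction

The one-particle map $f\mapsto\sqrt{1-s}\,f\oplus\sqrt s\,f$ induces an isometry $\mathcal U$ from the Fock space $\mathcal F$ into $\mathcal F\otimes\mathcal F$. Denote by $a_k$ and $b_k$ the annihilation operators of $\varphi_k$ in the two factors. Then

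$$
a_k\,\mathcal U=\sqrt{1-s}\;\mathcal U\,a(\varphi_k),\qquad b_k\,\mathcal U=\sqrt s\;\mathcal U\,a(\varphi_k). \tag{16}
$$

The set $J=\{k:n_k>1/s\}$ is finite. We measure the modes $b_k$, $k\in J$, in coherent states $|y\rangle$, $y\in\mathbb C^J$, and discard the second factor. With $E_y=\pi^{-|J|}|y\rangle\langle y|$ acting on these modes, the probability density of $y$ and the remaining state are given by

$$
p(y)\,\hat\rho_y=\operatorname{Tr}_2\left(E_y\,\mathcal U\hat\rho\,\mathcal U^\dagger\right).
$$

If $J$ is empty, nothing is measured.

### B. Energy

Since $\int E_y\,dy=1$, the mean state is $\mathbb E\hat\rho_y=\operatorname{Tr}_2\,\mathcal U\hat\rho\,\mathcal U^\dagger$. By (16), its first- and second-order density matrices are those of $\hat\rho$ multiplied by $1-s$ and $(1-s)^2$. In particular, almost every $\hat\rho_y$ has finite energy and respects the hard cores. Using $\langle\hat\Phi\rangle\ge-B\langle\hat N\rangle$, we find

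$$
\begin{aligned}
\mathbb E\langle H\rangle_y-\langle H\rangle&=-s\langle\hat K\rangle+s\mu\langle\hat N\rangle-s(2-s)\langle\hat\Phi\rangle\\
&\le-s\langle\hat K\rangle+s(\mu+2B)\langle\hat N\rangle.
\end{aligned} \tag{17}
$$

### C. Order parameter

Coherent states satisfy $\int y_kE_y\,dy=b_k$ and $\int y_ky_l^*E_y\,dy=b_kb_l^\dagger$. Hence, with the indices of $y$ in $J$,

$$
\mathbb E\langle a_l^\dagger a_k\rangle_y=(1-s)n_k\delta_{kl},\qquad
\mathbb E\,y_l^*\langle a_k\rangle_y=\sqrt{s(1-s)}\,n_k\delta_{kl},\qquad
\mathbb E\,y_l^*y_k=(1+sn_k)\delta_{kl}.
$$

For $k\in J$, define

$$
d_k=a_k-\frac{\sqrt{s(1-s)}\,n_k}{1+sn_k}\,y_k,\qquad n_k'=\frac{(1-s)n_k}{1+sn_k}. \tag{18}
$$

For $k\notin J$, put $d_k=a_k$ and $n_k'=(1-s)n_k$. The three moments above give

$$
\mathbb E\langle d_l^\dagger d_k\rangle_y=n_k'\delta_{kl},\qquad n_k'\le\frac1s. \tag{19}
$$

For $f=\sum_kf_k\varphi_k$, the operator $d(f)=\sum_kf_k^*d_k$ differs from $a(f)$ by a number depending on $y$. A second moment is smallest when taken about the mean, so

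$$
\langle\hat N_f\rangle_y-|(f,\eta_y)|^2\le\langle d^\dagger(f)d(f)\rangle_y.
$$

Averaging over $y$ and using (19) proves (15).

### D. Entropy

Apply the same measurement to the Gaussian state $\hat\sigma$ of Sec. III. Each of its modes is a mixture of coherent states $|\alpha\rangle$, with $\alpha$ a centered complex Gaussian variable of variance $n_k$. Given $\alpha$, the outcome $y_k$ is Gaussian with mean $\sqrt s\,\alpha$ and variance one, and the remaining state is $|\sqrt{1-s}\,\alpha\rangle$.

By the Bayes formula, given $y_k$, the amplitude $\alpha$ is Gaussian with mean $\sqrt s\,n_ky_k/(1+sn_k)$ and variance $n_k/(1+sn_k)$. Thus the conditional state $\hat\sigma_y$ is thermal in the operators $d_k$:

$$
-\ln\hat\sigma_y=\sum_k\left[\ln(1+n_k')+\ln\left(1+\frac1{n_k'}\right)d_k^\dagger d_k\right].
$$

Modes with $n_k=0$ are empty in all the states involved and are omitted. With $y$ still distributed according to $p$, Eq. (19) yields

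$$
\mathbb E\,S(\hat\rho_y\|\hat\sigma_y)=\sum_kg(n_k')-\mathbb E\,S[\hat\rho_y].
$$

All terms are finite by (8).

The map from a state to the pair consisting of the outcome and the remaining state is a quantum channel. It does not increase relative entropy [20]. Dropping the nonnegative relative entropy of the two outcome distributions, we get

$$
\mathbb E\,S(\hat\rho_y\|\hat\sigma_y)\le S(\hat\rho\|\hat\sigma)=\sum_kg(n_k)-S[\hat\rho].
$$

Therefore

$$
S[\hat\rho]-\mathbb E\,S[\hat\rho_y]\le\sum_k\left[g(n_k)-g(n_k')\right]. \tag{20}
$$

Concavity and $g(0)=0$ give $g(n)-g((1-s)n)\le sg(n)$. The bound $g'(x)\le1/x$ gives

$$
g((1-s)n_k)-g(n_k')\le\ln(1+sn_k)\le sn_k.
$$

Inserting these estimates in (20) and using (8), we obtain

$$
T\left(S[\hat\rho]-\mathbb E\,S[\hat\rho_y]\right)\le s\left(\tfrac12\langle\hat K\rangle+2T\langle\hat N\rangle+\Theta\right).
$$

Adding (17) and discarding $-s\langle\hat K\rangle/2$ proves (14). ∎

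## V. Bound on occupation numbers

We can now state the main result. It involves no limits and no unspecified constants.

**Theorem 1.** *For every state $\hat\rho$, every $\lambda>0$, and every projection $P\le Q$ of rank $M$,*

$$
\langle\hat N_P\rangle\;\le\;\|Q\eta_\lambda\|^2+\frac{\Omega[\hat\rho]-\Omega[\hat\rho_\lambda]}{\lambda}+2\sqrt{\frac{MW}{\lambda}}, \tag{21}
$$

*where*

$$
W=\left(\max\{\mu,0\}+\lambda+2B+2T\right)\langle\hat N\rangle+\Theta.
$$

*Proof.* Use $\hat\rho_y$ as a trial state in (12):

$$
G_\lambda\le\Omega[\hat\rho_y]-\lambda\|P\eta_y\|^2.
$$

Average over $y$. Apply (14), and apply (15) to an orthonormal basis of the range of $P$. This gives

$$
\lambda\langle\hat N_P\rangle\le\Omega[\hat\rho]-G_\lambda+sW+\frac{\lambda M}{s}
$$

for $0<s<1$. The same inequality holds for $s\ge1$, because $\Omega[\hat\rho]\ge G_\lambda$ and $\lambda\langle\hat N_P\rangle\le W$. Choosing $s=\sqrt{\lambda M/W}$ and substituting $G_\lambda=\Omega[\hat\rho_\lambda]-\lambda\|Q\eta_\lambda\|^2$ yields (21). ∎

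Neither the kinetic energies of the chosen orbitals nor any upper bound on the potential enters the error term. At zero temperature the entropy step is not needed, and the same proof gives (21) with $T=\Theta=0$.

## VI. Equivalence of condensation and symmetry breaking

Consider now a sequence of systems with $V\to\infty$ at fixed $T$, $\mu$, and $B$. Assume that $\Theta\le CV$ and that the interaction is superstable, meaning $A=A_0/V$ in (6) with a fixed $A_0>0$. The letter $C$ denotes constants depending only on these fixed data. Unless stated otherwise, $Q=1$.

Since $\Omega[\hat\rho]\le D[\hat\rho]$, inequalities (6) and (9) show that

$$
D[\hat\rho]\le V+\langle\hat N\rangle\quad\Longrightarrow\quad\langle\hat K\rangle\le CV,\quad\langle\hat\Phi\rangle\le CV,\quad\langle\hat N^2\rangle\le CV^2. \tag{22}
$$

By (13), this applies to $\hat\rho_\lambda$ for $\lambda\le1$. For any state with $D\le V$ and any $\lambda\le1$, Theorem 1 gives

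$$
\frac{N_M}{V}\le\frac{\|\eta_\lambda\|^2}{V}+\frac{D}{\lambda V}+C\sqrt{\frac{M}{\lambda V}}. \tag{23}
$$

We call a sequence of states an *equilibrium sequence* if $D=o(V)$. The grand canonical states form one. So do the canonical and microcanonical states, whenever these ensembles are thermodynamically equivalent to the grand canonical one at $(T,\mu)$.

Spontaneous symmetry breaking is measured by

$$
\rho_{sb}=\lim_{\lambda\to0}\limsup_{V\to\infty}\frac{\|\eta_\lambda\|^2}{V}. \tag{24}
$$

By the monotonicity in Lemma 1, this limit exists and does not depend on the choice of minimizers.

**Theorem 2.**

*(a) Every equilibrium sequence has $\rho_c\le\rho_{sb}$.*

*(b) There are orbitals $f_V$ and numbers $\omega_V\to0$ such that the Gibbs states of the gauge symmetric Hamiltonians $H-\omega_V\hat N_{f_V}$ form an equilibrium sequence with $\limsup n_1/V=\rho_{sb}$. Hence*

$$
\rho_{sb}=\max_{\text{equilibrium sequences}}\rho_c. \tag{25}
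$$

*(c) The unperturbed Gibbs states $\hat\rho_0$ satisfy the Penrose-Onsager criterion (3) if and only if, for some finite $\kappa$,*

$$
\liminf_{V\to\infty}\frac{\|\eta_{\kappa/V}\|^2}{V}>0. \tag{26}
$$

*Proof.* (a) Put $M=\lceil\delta V\rceil$ in (23). Let $V\to\infty$, then $\delta\to0$, and then $\lambda\to0$.

(b) Choose increasing volumes $V_j$ at which $\|\eta_{1/j}\|^2/V_j\ge\rho_{sb}-1/j$. For $V_j\le V<V_{j+1}$, put $\lambda=1/j$ and $\omega=\sqrt\lambda$. Take $f=\eta_\lambda/\|\eta_\lambda\|$, or any orbital if $\eta_\lambda=0$.

Let $\hat\rho'$ be the Gibbs state of $H-\omega\hat N_f$. Comparing it with $\hat\rho_\lambda$ and using (10) and (13), we have

$$
D[\hat\rho']-\omega\langle\hat N_f\rangle'\le-(\omega-\lambda)\|\eta_\lambda\|^2.
$$

This gives $\langle\hat N_f\rangle'\ge(1-\omega)\|\eta_\lambda\|^2$. It also gives $D[\hat\rho']\le\omega\langle\hat N\rangle'$, which is $o(V)$ by (22). Thus $\limsup n_1/V\ge\rho_{sb}$, and (a) supplies the opposite inequality.

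(c) For $\hat\rho_0$, inequality (23) reads

$$
\frac{n_1}{V}\le\frac{\|\eta_{\kappa/V}\|^2}{V}+\frac{C}{\sqrt\kappa}.
$$

So (3) implies (26) for large $\kappa$.

Conversely, assume (26). For large $V$, the state $\hat\rho_{\kappa/V}$ has $D\le C\kappa$ and an orbital $f$ with $\langle\hat N_f\rangle\ge cV$, where $c>0$. Let $w$ and $w_0$ be the probabilities of the event $\hat N_f\ge cV/2$ in this state and in $\hat\rho_0$. The Cauchy-Schwarz inequality and (22) give $w\ge c^2/(4C)$. Monotonicity of relative entropy under this two-outcome measurement gives

$$
w\ln\frac1{w_0}-\ln2\le\frac DT\le\frac{C\kappa}{T}.
$$

Hence $w_0$ is bounded away from zero, and $\hat\rho_0$ has $n_1\ge cw_0V/2$. ∎

Equality (25) can be put as follows: *gauge symmetry is spontaneously broken if and only if some equilibrium sequence has a condensate of some kind.* The same maximum is obtained whether one counts a single orbital or any $o(V)$ orbitals.

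The review [3] also proposes thermodynamic quasi-averages, in which the source vanishes as $V^{-\gamma}$ with $0<\gamma<1$. By (23), the strength $\lambda=V^{-\gamma}$ captures the whole of any condensate of $\hat\rho_0$ that occupies $o(V^{1-\gamma})$ orbitals.

## VII. Uniform source

A uniform source couples only to the constant orbital, whose number operator we denote by $\hat N_0$. Nevertheless, without a magnetic field it detects all condensates.

In this section $\Lambda\subset\mathbb R^d$ is a union of $V$ unit cubes $c$. We take $\hat k=-\nabla^2/2m+U(\mathbf r)$ with $U\ge0$ and with Dirichlet, Neumann, or periodic boundary conditions. Neumann bracketing then gives $\Theta\le CV$. We assume superstability in its local form,

$$
\hat\Phi\ge A_0\sum_c\hat N_c^2-B\hat N, \tag{27}
$$

where $\hat N_c$ counts the particles in $c$. For hard spheres, (27) holds because $\hat N_c$ is bounded on allowed configurations.

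Let $q(\varepsilon)=V^{-1}\operatorname{Re}\int\langle\psi(\mathbf r)\rangle\,d\mathbf r$ in the Gibbs state with the constant source $h=\varepsilon\ge0$. This function is nondecreasing, and $q(0)=0$. By (11), that state has $D\le2\varepsilon Vq(\varepsilon)$, so (22) applies to it for $\varepsilon\le1$. The Bogolubov quasi-average is

$$
q_0=\lim_{\varepsilon\to0}\limsup_{V\to\infty}q(\varepsilon).
$$

**Theorem 3.** *Let $\theta=4/(d+6)$. For every state with $D\le V$, every $M\ge1$, and every $0<\varepsilon\le1$,*

$$
\frac{N_M}{V}\le C\left[q(\varepsilon)^\theta+\left(\frac{M+D}{\varepsilon V}\right)^{\theta/3}\right], \tag{28}
$$

$$
\frac{\langle\hat N_0\rangle}{V}\le q(\varepsilon)^2+C\sqrt{\frac{1+D}{\varepsilon V}}. \tag{29}
$$

*Proof.* We first show, by the usual diamagnetic argument, that $|h(\mathbf r)|\le\varepsilon$ implies $\Omega_\varepsilon\le\Omega_h$. The quadratic form of $H$ does not increase when a wave function is replaced by its modulus. Therefore $e^{-tH}$ has a nonnegative kernel in the position representation [21].

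Restrict the particle number to at most $n$, so that the source is a bounded operator, and expand the semigroup in a Dyson series in the source. Each term is bounded in modulus by the corresponding term for $h=\varepsilon$. The partition function is the squared Hilbert-Schmidt norm of the semigroup at $t=1/2T$, so it obeys the same comparison. Letting $n\to\infty$ proves the claim.

Take any state $\hat\rho'$, with order parameter $\eta$. Choose $h=\varepsilon\eta/|\eta|$ where $\eta\ne0$, and $h=0$ elsewhere. Then

$$
\Omega_0-2\varepsilon Vq(\varepsilon)\le\Omega_\varepsilon\le\Omega_h\le\Omega[\hat\rho']-2\varepsilon\int|\eta|\,d\mathbf r,
$$

and hence

$$
u\equiv\frac1V\int|\eta|\,d\mathbf r\le q(\varepsilon)+\frac{D[\hat\rho']}{2\varepsilon V}. \tag{30}
$$

Next we bound $\|\eta\|^2$ in terms of $u$, for states covered by (22). For these, (10) and (27) give $\|\nabla\eta\|^2\le CV$ and $\sum_c\langle\hat N_c\rangle^2\le CV$. Divide the unit cubes into cubes $\Delta$ of side $r$, with $1/r$ an integer, and put $u_\Delta=\int_\Delta|\eta|$. The Poincaré inequality for $|\eta|$ on each $\Delta$ gives

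$$
\|\eta\|^2\le\frac{r^2}{\pi^2}\|\nabla\eta\|^2+r^{-d}\sum_\Delta u_\Delta^2.
$$

We have $u_\Delta^2\le r^d\langle\hat N_\Delta\rangle$ and $\sum_\Delta\langle\hat N_\Delta\rangle^2\le\sum_c\langle\hat N_c\rangle^2$. The Hölder inequality then yields

$$
\sum_\Delta u_\Delta^2\le\Big(\sum_\Delta u_\Delta\Big)^{2/3}\Big(\sum_\Delta u_\Delta^4\Big)^{1/3}\le CVr^{2d/3}u^{2/3}.
$$

Thus $\|\eta\|^2/V\le C(r^2+r^{-d/3}u^{2/3})$. For $0<u\le1$, choose $r$ within a factor of two of $u^{2/(d+6)}$. We obtain

$$
\frac{\|\eta\|^2}{V}\le Cu^\theta. \tag{31}
$$

For $u=0$ this is trivial, and for $u>1$ it follows from (22).

Now put $x=(M+D)/(\varepsilon V)$. If $x>1$, then (28) follows from (22). Otherwise take $\lambda=\varepsilon\sqrt x$ and $\hat\rho'=\hat\rho_\lambda$. By (13) and (30), $u\le q(\varepsilon)+C\sqrt x$. Inequalities (23) and (31) give

$$
\frac{N_M}{V}\le C\left(q(\varepsilon)+\sqrt x\right)^\theta+\sqrt x+Cx^{1/4}.
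$$

Since $\theta<1$ and $\theta/3<1/4$, this proves (28).

To prove (29), let $P=Q$ be the projection onto the constant function. The source in Lemma 1 is then constant. After a gauge transformation it equals some $\varepsilon'\ge0$, and $\|Q\eta_\lambda\|^2=Vq(\varepsilon')^2$. By (22), $\varepsilon'\le C_1\lambda$ for a fixed $C_1\ge1$.

Take $\lambda=\varepsilon/C_1$, so that $q(\varepsilon')\le q(\varepsilon)$. Then (21) gives (29) when $1+D\le\varepsilon V$. In the opposite case, (29) follows from (22). ∎

**Corollary.** *One has*

$$
q_0^2\le\rho_{sb}\le Cq_0^\theta. \tag{32}
$$

*Moreover, $\hat\rho_0$ satisfies (3) if and only if $\liminf q(\kappa/V)>0$ for some finite $\kappa$.*

*Proof.* Choose $\varepsilon_V\to0$ so slowly that $\limsup q(\varepsilon_V)\ge q_0$. The corresponding Gibbs states form an equilibrium sequence with $n_1\ge Vq(\varepsilon_V)^2$. Theorem 2(a) gives the left inequality. The right one is (28) with $M=1$, applied to the sequence of Theorem 2(b).

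Criterion (3) implies the stated response by (28) with $M=1$ and $D=0$. The converse is proved exactly as in Theorem 2(c), since the state with source $\kappa/V$ has $D\le C\kappa$. ∎

In particular, *if the ordinary quasi-average vanishes, then no set of $o(V)$ orbitals holds a positive density of particles in any equilibrium sequence.*

As an application, consider hard spheres of fixed diameter on a three-dimensional torus. The recent preprint [22] proves that, for every sufficiently small fixed density, there is a fixed $T>0$ at which the canonical Gibbs states have $\liminf\langle\hat N_0\rangle/N>0$. By the standard thermodynamic equivalence of ensembles [23], these states form an equilibrium sequence for a suitable $\mu$. Then (29) gives

$$
q_0^2\ge\limsup_{V\to\infty}\frac{\langle\hat N_0\rangle}{V}>0.
$$

Thus the result of [22] implies spontaneous gauge symmetry breaking in the dilute hard-sphere gas at positive temperature, with no truncation of the core.

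## VIII. Optimality of source strength

According to (23), a condensate of $\hat\rho_0$ in $M$ orbitals is captured once $\lambda\gg M/V$. The following example shows that this order cannot be lowered.

Take $M$ disconnected periodic cubic lattices of even side $L$, so that $V=ML^3$. Each carries hard-core bosons with nearest-neighbor hopping at half filling. Dyson, Lieb, and Simon [24] proved that, at sufficiently low $T$, the constant orbital of each lattice has occupation at least $cL^3$ for large $L$. Hence $N_M\ge cV$ in $\hat\rho_0$.

For any state, let $\eta_i$ be its order parameter on the $i$th lattice. Let $S_i$ be the relative entropy of its restriction to that lattice with respect to the Gibbs state. For normalized $f$ on one lattice, $\|a(f)\|^2\le L^3$, and the Gibbs average of $a(f)$ is zero. The Pinsker inequality therefore gives $\|\eta_i\|^2\le2L^3S_i$.

Since $\hat\rho_0$ is a product state, $T\sum_iS_i\le D$. Thus

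$$
D\ge\frac{TM}{2V}\,\|\eta\|^2.
$$

It follows from (13) that $\eta_\lambda=0$ for all $\lambda<TM/2V$, although $N_M\ge cV$.

If both $M$ and $L$ diverge, this system has $\rho_{sb}>0$ but $n_1\le L^3=o(V)$. Since $M$ may diverge arbitrarily slowly, the scale $1/V$ in Theorem 2(c) cannot be replaced by any larger order in this generality.

## IX. Absence of macroscopic condensate fluctuations

The review [3] argues that symmetry breaking removes the grand canonical catastrophe, that is, condensate fluctuations of order $V$. For the zero-momentum orbital and a bounded Fourier transform, this was proved in [7]. Theorem 1 gives it for all orbitals and all $\mu$, including points of phase coexistence.

Write $\psi=\eta_\lambda+\psi_1$. Let $R_P$ be the mean occupation of the orbitals of $P$, computed with the shifted field $\psi_1$.

**Theorem 4.** *Under the assumptions of Sec. VI, for $\lambda\le1$ and every projection $P$ of rank $M\ge1$, the state $\hat\rho_\lambda$ satisfies*

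$$
\frac{R_P}{V}\le C\left(\frac{M}{\lambda V}\right)^{1/2},\qquad
\frac{\big\langle\,\big|\hat N_P-\|P\eta_\lambda\|^2\big|\,\big\rangle}{V}\le C\left(\frac{M}{\lambda V}\right)^{1/4}. \tag{33}
$$

*Proof.* Let $P'$ project onto the span of $\eta_\lambda$ and the range of $P$. Then

$$
R_P\le R_{P'}=\langle\hat N_{P'}\rangle-\|\eta_\lambda\|^2.
$$

Theorem 1 with $\hat\rho=\hat\rho_\lambda$ bounds the right-hand side by $2\sqrt{(M+1)W/\lambda}$. This proves the first estimate.

For an orthonormal basis $f_j$ of the range of $P$, put $\alpha_j=(f_j,\eta_\lambda)$ and $c_j=a(f_j)-\alpha_j$. Then

$$
X\equiv\hat N_P-\|P\eta_\lambda\|^2=\sum_ja^\dagger(f_j)\,c_j+\sum_j\alpha_jc_j^\dagger.
$$

Let $\Psi$ be a purification of $\hat\rho_\lambda$. The row operator $\mathcal A=(a^\dagger(f_1),\dots,a^\dagger(f_M))$ satisfies $\mathcal A\mathcal A^\dagger=\hat N_P\le\hat N+V$. Therefore

$$
\Big\|(\hat N+V)^{-1/2}\sum_ja^\dagger(f_j)\,c_j\Psi\Big\|^2\le\sum_j\|c_j\Psi\|^2=R_P.
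$$

The commutation relations give

$$
\Big\|\sum_j\alpha_jc_j^\dagger\Psi\Big\|^2\le\|\eta_\lambda\|^2(R_P+1)\le CV(R_P+1).
$$

Since $X$ commutes with $\hat N$, we conclude that

$$
\langle|X|\rangle\le\langle\hat N+V\rangle^{1/2}\,\big\|(\hat N+V)^{-1/2}X\Psi\big\|\le C\sqrt{V(R_P+1)}.
$$

This proves the second estimate. ∎

Thus *the Bogolubov shift removes the entire condensate*: no fragmented or generalized condensate is left in $\psi_1$. Theorem 4 excludes fluctuations of order $V$. It does not decide whether the condensate variance grows as $V$ or as $V^{4/3}$.

## X. Conclusions

For superstable pair interactions of any strength, hard cores included, we have proved the following.

- The occupation of any $M$ orbitals obeys the explicit finite-volume bound (21).
- The symmetry-breaking density $\rho_{sb}$ equals the largest total condensate density among equilibrium sequences. The maximum is attained by gauge symmetric Gibbs states with a single condensate orbital.
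- Penrose-Onsager condensation in the unperturbed Gibbs state is equivalent to a macroscopic response to a source of order $1/V$.
- A condensate of this state in $M$ orbitals is captured by any source strength $\lambda\gg M/V$, and this order is optimal.
- Without a magnetic field, every kind of condensate forces a nonzero uniform quasi-average.
- In the self-consistent symmetry-broken state, the condensate has no macroscopic fluctuations and the shifted field has no condensate.

One question raised in [7,8] is not settled here. For a homogeneous gas in periodic cubes, we do not know whether $q_0>0$ implies criterion (3) for $\hat\rho_0$ itself. The Corollary reduces this to whether the response persists down to sources of order $1/V$. Section VIII shows that such persistence does not follow from superstability alone.

## References

1. O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).
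2. N.N. Bogolubov, *Lectures on Quantum Statistics*, Vol. 2 (Gordon and Breach, New York, 1970).
3. V.I. Yukalov, Major issues in theory of Bose-Einstein condensation, arXiv:2505.16600.
4. V.I. Yukalov, Spontaneous symmetry breaking under Bose-Einstein condensation, arXiv:2606.12606.
5. J. Ginibre, Commun. Math. Phys. **8**, 26 (1968).
6. G. Roepstorff, J. Stat. Phys. **18**, 191 (1978).
7. E.H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).
8. E.H. Lieb, R. Seiringer, and J. Yngvason, Rep. Math. Phys. **59**, 389 (2007).
9. A. Sütő, Phys. Rev. Lett. **94**, 080402 (2005).
10. M. Girardeau, J. Math. Phys. **1**, 516 (1960).
11. M. van den Berg, J.T. Lewis, and J.V. Pulé, Helv. Phys. Acta **59**, 1271 (1986).
12. T. Jaeck and V.A. Zagrebnov, J. Math. Phys. **51**, 123306 (2010).
13. W.F. Wreszinski and V.A. Zagrebnov, arXiv:1607.03024.
14. N.N. Bogolubov Jr., Physica **32**, 933 (1966).
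15. J. Javanainen and S.M. Yoo, Phys. Rev. Lett. **76**, 161 (1996).
16. Y. Castin and J. Dalibard, Phys. Rev. A **55**, 4330 (1997).
17. R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020).
18. A. El Alaoui and A. Montanari, IEEE Trans. Inf. Theory **68**, 7423 (2022).
19. A.S. Holevo and A.A. Kuznetsova, arXiv:2004.05331.
20. G. Lindblad, Commun. Math. Phys. **40**, 147 (1975); A. Uhlmann, Commun. Math. Phys. **54**, 21 (1977).
21. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, New York, 1978), Sec. XIII.12.
22. OpenAI, Bose-Einstein condensation at positive temperature in the dilute hard-sphere gas, preprint, github.com/openai/math (October 2026).
23. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969); D.W. Robinson, *The Thermodynamic Pressure in Quantum Statistical Mechanics* (Springer, Berlin, 1971).
24. F.J. Dyson, E.H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978).
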